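# Reversing the Brownian tree by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham and Delmas proved that the law of the Brownian tree is invariant under a reversal that exchanges leaves and branching points. Their proof rests on Williams' decomposition. We give a counting proof whose only probabilistic input is the strong Markov property. Given the heights of its leaves and branching points, the trimmed Brownian tree is uniform on a finite set. Reflecting these heights preserves their law, and reversal is a bijection between the corresponding finite sets.

## 1. The theorem, previous work, and what is new

Fix $\beta>0$ and $\theta\ge0$. Let $\mathbb N$ be the Itô measure of positive excursions of $\sqrt{2/\beta}\,B_s-2\theta s$, where $B$ is a standard Brownian motion. An excursion $e$ has a finite duration $\sigma$ and a maximum $H>0$. We use only the following standard property of $\mathbb N$ (see [10, Chapter VI]).

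> **(M)** For $\varepsilon>0$ we have $0<\mathbb N(H>\varepsilon)<\infty$. Under $\mathbb N(\,\cdot\mid H>\varepsilon)$, the path after its first visit to $\varepsilon$ is the above Brownian motion with drift, started at $\varepsilon$ and stopped at $0$.

The *Brownian tree* $\tau$ is the compact rooted real tree coded by $e$. It is the image of a map $p$ defined on $[0,\sigma]$. The point $p(s)$ has height $e(s)$, and for $s\le s'$ the most recent common ancestor of $p(s)$ and $p(s')$ has height $\min_{[s,s']}e$. Trees are taken up to root-preserving isometry, with the Gromov–Hausdorff topology.

The *reversal* $\mathcal R$ cuts a tree into branches by repeatedly removing the path to the highest point. It reattaches each branch to its parent by its upper end instead of its lower end, and turns the result upside down. Section 2 gives the precise definition.

**Theorem** (Abraham and Delmas [1]). *For all $\beta>0$ and $\theta\ge0$, the tree $\mathcal R\tau$ is defined $\mathbb N$-almost everywhere and has the same distribution as $\tau$ under $\mathbb N$.*

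**Previous work.** The only proof I know of is that of [1]. It conditions on $H=h$ and invokes Williams' decomposition [2], which describes the subtrees along the highest branch as a Poisson point measure. It transforms that measure by a change of variables, and then argues by induction on the generations of branches. A separate argument shows that $\mathcal R\tau$ is defined. Related time reversals, for ancestor counts, population sizes and splitting trees, are due to Bi and Delmas [3] and to Dávila Felipe and Lambert [4, 5].

**What is new.** The contribution is the proof, specifically the counting argument of Section 4. It replaces Williams' decomposition, which carries the probabilistic content of [1], by the fact that a bijection preserves a finite sum. There is no disintegration with respect to the height, no Poisson measure, and no induction on generations. No constant has to be computed, and the same formula that gives the invariance shows that $\mathcal R\tau$ is defined.

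The two preparatory lemmas are essentially known, and both are proved here in full. Lemma 1 is deterministic and has a counterpart in [1]. Lemma 2 is the description of the trimmed tree due to Neveu and Pitman [9], written as a density, and its proof uses their stopping times. See also [8, 11], and [6] for the case with drift. The idea that the likelihood of a branching tree depends on its event times and not on its shape is familiar in phylogenetics; compare [7].

## 2. Reversal and trimming

For a compact rooted real tree $t$, let $H(t)$ be its height and $t_x$ the subtree of descendants of $x$. For $0<\varepsilon<H(t)$, the *trimmed tree* is
$$r_\varepsilon t=\{x\in t:\ H(t_x)\ge\varepsilon\}.$$
Every point of $t$ is within distance $\varepsilon$ of it.

Call a tree *generic* if:

- it is binary, has finitely many leaves, and its root has degree one;
- its leaves have distinct heights;
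- its branching points have distinct heights.

Call a tree $t$ with $H(t)>0$ *regular* if $r_\varepsilon t$ is generic for all $0<\varepsilon<H(t)$. Regular trees are binary and height-regular in the sense of [1].

Trimming a generic tree lowers its surviving leaves by the same amount and creates no branching point. So generic trees are regular. Since $r_{\delta+\varepsilon}=r_\delta r_\varepsilon$, it suffices to check regularity along a sequence $\varepsilon\to0$.

**Branches.** A regular tree $t$ has a unique highest point, since two would give two leaves of $r_\varepsilon t$ of equal height for small $\varepsilon$. The path from the root to this point is the first *branch*. The closure of each component of its complement is a subtree, which has a unique highest point for the same reason. Repeating the construction in these subtrees defines all the branches, and a parent for each branch but the first.

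Record each branch by the interval $[u,v]$ of heights that it spans. The first interval is $[0,H(t)]$, and every other interval lies in the interior of its parent's.

For $\delta>0$, the upper ends of the branches of length at least $\delta$ are at mutual distance at least $\delta$. By compactness there are finitely many such branches. Hence every non-leaf $x$ lies on a branch, for otherwise the successive subtrees containing $x$ would supply infinitely many branches of length at least $H(t_x)>0$.

Thus $t$ can be *built* from its intervals and their parent relation. Take one segment for each interval, glue its lower end to the point of the same height on its parent, and take the completion.

**Definition.** The tree $\mathcal Rt$ is built in the same way, with the same parent relation, from the reflected intervals
$$[u,v]\longmapsto[H(t)-v,\ H(t)-u].\tag{1}$$

This is the definition of [1] with the recursion unfolded: the branches of generations $0,\dots,m$ form the tree denoted there by $\mathcal R_m(t)$.

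**Lemma 1.**

(a) *$\mathcal R$ is an involution on generic trees. The map $h\mapsto H(t)-h$ sends the leaf heights of $t$ to the heights of the root and branching points of $\mathcal Rt$. It sends the heights of the root and branching points of $t$ to the leaf heights of $\mathcal Rt$.*

(b) *If $t$ is regular, then $\mathcal Rt$ is compact, has height $H(t)$, and satisfies $r_\varepsilon\mathcal Rt=\mathcal Rr_\varepsilon t$ for $0<\varepsilon<H(t)$.*

*Proof.* In a tree built from finitely many intervals, each interior to its parent, the given segments are the branches. Their upper ends are the leaves, and their lower ends are the root and the branching points. The tree is generic exactly when the upper endpoints are distinct and the lower endpoints are distinct. So (a) follows from (1).

For (b), write $H=H(t)$. In either $t$ or $\mathcal Rt$, take a point at height $h>u$ on a segment $[u,v]$. Since the intervals are nested, the subtree above this point has height $v-h$. Completion only adds leaves. So in both trees, $r_\varepsilon$ deletes the intervals of length at most $\varepsilon$ and replaces each remaining $[u,v]$ by $[u,v-\varepsilon]$. In either order, trimming and reversal therefore send a surviving interval $[u,v]$ of $t$ to
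$$[H-v,\ H-u-\varepsilon],$$
and keep its parent. Finally, $\mathcal Rt$ has height $H$, is complete, and lies within $\varepsilon$ of a finite tree for every $\varepsilon$. Hence it is compact. ∎

## 3. The law of the trimmed tree

Let $W_n\subset\mathbb R^{2n-1}$ be the open set of *words*
$$w=(b_1,a_1,b_2,\dots,a_{n-1},b_n)$$
with positive entries such that $a_k<\min(b_k,b_{k+1})$, the $a_k$ are distinct, and the $b_k$ are distinct. Put
$$L(w)=\sum_{k=1}^n b_k-\sum_{k=1}^{n-1}a_k .$$

Let $t(w)$ be the tree coded by the zigzag path through $0,b_1,a_1,\dots,b_n,0$. It is the union of $n$ paths from the root, of lengths $b_1,\dots,b_n$, where paths $j<k$ separate at height $\min(a_j,\dots,a_{k-1})$. It is generic, with leaves at the heights $b_k$ and branching points at the heights $a_k$. Its total length is $L(w)$.

**Lemma 2.** *For each $\varepsilon>0$ there are $\lambda,\mu>0$ such that, for every Borel function $F\ge0$ on trees,*
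$$\mathbb N\big[F(r_\varepsilon\tau)\mid H>\varepsilon\big]=\sum_{n\ge1}\lambda^n\mu^{n-1}\int_{W_n}\mathrm e^{-(\lambda+\mu)L(w)}\,F(t(w))\,dw.\tag{2}$$

*Proof.* Condition on $H>\varepsilon$. Continue $e$ after time $\sigma$ by an independent copy of the Brownian motion with drift, and call the resulting path $X$. Let $S_1$ be its first visit to $\varepsilon$, and define
$$T_k=\inf\Big\{s\ge S_k:\ X_s=\max_{[S_k,s]}X-\varepsilon\Big\},\qquad
S_{k+1}=\inf\Big\{s\ge T_k:\ X_s=\min_{[T_k,s]}X+\varepsilon\Big\}.$$
These times are finite, because increments of $X$ over unit intervals exceed $\varepsilon$ in each direction infinitely often. They tend to infinity by continuity of $X$. Set
$$b_k=X_{T_k},\qquad a_k=X_{S_{k+1}}-\varepsilon,\qquad\text{so that } a_0=0.$$

*The steps are exponential.* By (M) and the strong Markov property, the rises and falls
$$U_k=b_k-a_{k-1}=\max_{[S_k,T_k]}X-X_{S_k},\qquad
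V_k=b_k-a_k=X_{T_k}-\min_{[T_k,S_{k+1}]}X$$
are all independent, with laws that do not depend on $k$. They are almost surely positive and finite.

We have $U_k\ge x$ exactly when $X$ reaches $X_{S_k}+x$ during $[S_k,T_k]$. When it first does so, it is at its running maximum since $S_k$, so the situation starts afresh. Therefore
$$P(U_k\ge x+y)=P(U_k\ge x)\,P(U_k\ge y),\qquad x,y>0.$$
Thus $U_k$ is exponential with some rate $\lambda$. In the same way, $V_k$ is exponential with some rate $\mu$.

*The steps determine the tree.* We have $X>a_{k-1}$ on $[S_k,T_k]$, and $\min_{[T_k,S_{k+1}]}X=a_k$. Hence $\min_{[T_k,T_{k+1}]}X=a_k$. Also $T_K<\sigma<S_{K+1}$, where $K$ is the first $k\ge1$ with $a_k\le0$.

We claim that $r_\varepsilon\tau$ is the union of the paths from the root to $p(T_1),\dots,p(T_K)$. Each of these points belongs to $r_\varepsilon\tau$, since the maximum of $X$ on $[S_k,T_k]$ gives a descendant of $p(T_k)$ at distance $\varepsilon$.

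Conversely, a point of $r_\varepsilon\tau$ is the ancestor at height $X_s-\varepsilon$ of some $p(s)$. As $X_s\ge\varepsilon$, we have $s\in[S_k,S_{k+1}]$ for some $k\le K$. By the definition of the stopping times, $X\ge X_s-\varepsilon$ at all times between $s$ and $T_k$. So this point is also an ancestor of $p(T_k)$. This proves the claim, and therefore
$$r_\varepsilon\tau=t(b_1,a_1,\dots,a_{K-1},b_K).$$

*The density.* The map from $(b_1,a_1,\dots,b_n)$ to $(U_1,V_1,\dots,U_n)$ is triangular with diagonal entries $\pm1$. The event $\{K=n\}$ says that $a_1,\dots,a_{n-1}>0$ and $V_n\ge b_n$. Ties between coordinates have probability zero. So on this event the word has the following density on $W_n$:
$$\prod_{k=1}^{n}\lambda\mathrm e^{-\lambda(b_k-a_{k-1})}\cdot\prod_{k=1}^{n-1}\mu\mathrm e^{-\mu(b_k-a_k)}\cdot\mathrm e^{-\mu b_n}
=\lambda^n\mu^{n-1}\mathrm e^{-(\lambda+\mu)L(w)}.\qquad∎$$

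## 4. Proof of the theorem

**The reversed tree is defined.** Lemma 2 with $\varepsilon=1/m$, $m\ge1$, shows that $\tau$ is regular $\mathbb N$-almost everywhere.

The relative orders of the $a_k$ and of the $b_k$ determine which coordinates are the endpoints of each branch of $t(w)$, and which branch is its parent. So $t(w)$ and $\mathcal Rt(w)$ depend continuously on $w\in W_n$. This gives the measurability needed below, including that of $\mathcal R\tau=\lim_m\mathcal Rr_{1/m}\tau$.

**Counting.** The *profile* of a generic tree with $n$ leaves is the pair $z=(x,y)$, where

- $0=x_1<\dots<x_n$ are the heights of its root and branching points;
- $0<y_1<\dots<y_n$ are the heights of its leaves.

Let $D_n\subset\mathbb R^{2n-1}$ be the set of all such pairs of increasing sequences with $x_n<y_n$. For $z\in D_n$, let $G(z)$ be the finite, possibly empty, set of generic trees with profile $z$. Put $L(z)=\sum y_i-\sum x_i$.

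A generic tree with $n$ leaves equals $t(w)$ for exactly $2^{n-1}$ words, one for each choice of left and right at its branching points. Indeed, the smallest $a_k$ is the height of the lowest branching point. It splits the word into two parts, which code the two subtrees above that point, in either order. The two orders give different words because the leaf heights are distinct.

Now sort the $a_k$ and the $b_k$ in (2). Sorting is piecewise a permutation of coordinates, so it has Jacobian $\pm1$, and it does not change $L$. We obtain
$$\boxed{\ \mathbb N\big[F(r_\varepsilon\tau)\mid H>\varepsilon\big]=\sum_{n\ge1}\lambda^n(2\mu)^{n-1}\int_{D_n}\mathrm e^{-(\lambda+\mu)L(z)}\sum_{t\in G(z)}F(t)\ dz.\ }\tag{3}$$

Define the reflected profile $z^*$ by
$$x_i^*=y_n-y_{n+1-i},\qquad y_i^*=y_n-x_{n+1-i}.$$
The map $z\mapsto z^*$ is a linear involution preserving $D_n$, so it preserves Lebesgue measure. Also $L(z^*)=L(z)$. By Lemma 1(a), $\mathcal R$ is a bijection from $G(z)$ onto $G(z^*)$, so
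$$\sum_{t\in G(z)}F(\mathcal Rt)=\sum_{t\in G(z^*)}F(t).$$
The substitution $z\mapsto z^*$ now shows that (3) is unchanged when $F$ is replaced by $F\circ\mathcal R$. Thus $\mathcal Rr_\varepsilon\tau$ and $r_\varepsilon\tau$ have the same law under $\mathbb N(\,\cdot\mid H>\varepsilon)$.

**Letting $\varepsilon\to0$.** Both of these trees have height $H-\varepsilon$, and the first equals $r_\varepsilon\mathcal R\tau$ by Lemma 1(b). Hence, for $h>\varepsilon$ and bounded continuous $F$,
$$\mathbb N\big[F(r_\varepsilon\mathcal R\tau);\,H>h\big]=\mathbb N\big[F(r_\varepsilon\tau);\,H>h\big].$$
Since $\mathbb N(H>h)<\infty$, we may let $\varepsilon\to0$ by dominated convergence. So $\mathcal R\tau$ and $\tau$ have the same distribution on $\{H>h\}$. Letting $h\downarrow0$ proves the theorem. ∎

## 5. Two complements

**The Brownian forest.** The forest version of the theorem follows as in [1]. Let $(h_i,e_i)$ be the atoms of a Poisson measure with intensity $2\beta\,dh\,\mathbb N(de)$, $h\in\mathbb R$, and let $\tau_i$ be the tree coded by $e_i$. Then
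$$\sum_i\delta_{(-h_i-H(\tau_i),\ \mathcal R\tau_i)}\quad\text{has the same law as}\quad\sum_i\delta_{(h_i,\tau_i)}.$$
Indeed, for fixed $e$ the map $h\mapsto-h-H$ preserves Lebesgue measure. By Fubini's theorem and the theorem above, the two Poisson measures have the same intensity. Since Lebesgue measure has no atoms, the first coordinates in each are almost surely distinct, so the forest is height-regular in the sense of [1].

**What the proof uses.** Formula (3) says that, given its profile $z$, the trimmed tree is uniform on $G(z)$. The counting step never uses how the branches are reattached. It therefore proves more: the law of $r_\varepsilon\tau$ on $\{H>\varepsilon\}$ is preserved by *every* measurable bijection of the set of generic trees that reflects profiles. The particular rule (1) matters only in that it gives such a bijection and commutes with trimming.
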